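\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\fin}{[\omega]^{<\omega}}
\newcommand{\pre}{\sqsubseteq}
\newcommand{\lft}{\triangleleft}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\title{Scattered algebraic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A poset is \emph{order-scattered} if it contains no copy of the chain of rationals. We prove that an algebraic lattice is order-scattered if and only if the join-semilattice of its compact elements contains none of four explicit countable join-semilattices
\[
1+\eta,\qquad \fin,\qquad \Omega,\qquad T.
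\]
This list is optimal. The semilattice $T$ is new, and it gives a negative answer to a question of Chakir and Pouzet, who asked whether the first three suffice. We also prove that topological scatteredness requires continuum many obstructions. The examples showing this are well-founded convex geometries, which answers a question of Adaricheva and Pouzet.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the results}

Let $L$ be an algebraic lattice. Its compact elements form a join-semilattice $K(L)$ with a least element, and $L$ is isomorphic to the lattice $J(K(L))$ of ideals of $K(L)$. The lattice $L$ is \emph{order-scattered} if it has no chain of type $\eta$, the order type of the rationals. Pouzet and Zaguia \cite{PZ} proved that the ideals of a poset form an order-scattered set exactly when two posets, $\eta$ and a sierpinskisation $\Omega(\eta)$, are absent from it as \emph{subposets}. For $K(L)$ the natural substructures are the \emph{join-subsemilattices}, and then a third obstruction is needed: the semilattice $\fin$ of finite subsets of $\omega$. Chakir and Pouzet \cite{CPwf} characterized well-founded algebraic lattices by three forbidden join-subsemilattices. The analogous description of order-scattered algebraic lattices was left open in \cite{CP} and in \cite{AP}.

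In this paper we give that description. Let $W$ be the set of finite words over $\{0,1\}$. For $w\in W$, let $|w|$ be its length and $0.w$ the dyadic rational with binary digits $w$. We order $W$ by
\[
v\leq w\iff |v|\leq|w|\ \text{ and }\ 0.v\leq 0.w.
\]
The resulting poset is a join-subsemilattice of $\omega\times\Q$, which we denote by $\Omega$. It is a representative of the semilattice called $\underline\Omega(\eta)$ in \cite{CP}. Say that a set $D\subseteq W$ is \emph{closed} if it is an initial segment of $\Omega$ and, for all words $u,x,x'$,
\begin{equation}\label{eq:rule}
u1\in D,\quad u0x\in D,\quad |x'|<|x|\quad\Longrightarrow\quad u0x'\in D.
\end{equation}
Let $T$ be the set of finite closed sets, ordered by inclusion. It is a join-semilattice (Section~\ref{sec:closed}).

\begin{theo}\label{theo:main}
An algebraic lattice $L$ is order-scattered if and only if $K(L)$ has no join-subsemilattice isomorphic to $1+\eta$, $\fin$, $\Omega$ or $T$. None of these four embeds into another one as a join-semilattice.
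\end{theo}

In particular:

\begin{cor}\label{cor:question}
There is an algebraic lattice $L$ which is not order-scattered, although $K(L)$ is order-scattered and contains neither $\Omega$ nor $\fin$ as a join-subsemilattice. One may take for $L$ the lattice of closed sets of a convex geometry.
\end{cor}

Indeed, $L:=J(T)$ is such a lattice, by Theorem~\ref{theo:main} and Lemma~\ref{lem:anti}. This answers Question~2 of \cite{CP}, also raised in \cite{Cthesis}, in the negative. The answer does not depend on the chosen representative of $\underline\Omega(\eta)$. Any representative has finite principal ideals, no independent triple, and a lattice of ideals that is not order-scattered. So it contains $\Omega$, by Theorem~\ref{theo:main} and Lemma~\ref{lem:indep}.

Since $T$ has independent subsets of every finite size (Lemma~\ref{lem:indep}), we also get:

\begin{cor}\label{cor:breadth}
Suppose that the independent subsets of $K(L)$ have bounded finite size. Then $L$ is order-scattered if and only if $K(L)$ is order-scattered and does not contain $\Omega$ as a join-subsemilattice.
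\end{cor}

Adaricheva and Pouzet \cite[Theorem 9.7]{AP} obtained this conclusion for convex geometries in which $K(L)$ has finite semilattice dimension. The other case known before is that of modular lattices, where $1+\eta$ and $\fin$ suffice (\cite{C}; see also \cite[Theorem 1.1]{AP}).

An algebraic lattice is also a compact space, as a closed subset of $2^{K(L)}$. It is \emph{topologically scattered} if each of its non-empty subsets has an isolated point. This property implies order-scatteredness, and Mislove \cite{M} proved the converse for distributive lattices. From the point of view of obstructions, the two notions are very far apart.

\begin{theo}\label{theo:top}
There are countable join-semilattices $P_\theta$, indexed by the reals $\theta>1$, such that:
\begin{enumerate}
\item $J(P_\theta)$ is the lattice of closed sets of a convex geometry, is well founded, and is not topologically scattered;
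\item if a join-semilattice $Q$ embeds into $P_\theta$ and into $P_{\theta'}$, with $\theta\neq\theta'$, then $J(Q)$ is topologically scattered.
\end{enumerate}
The least size of a list of forbidden join-subsemilattices of $K(L)$ that characterizes topological scatteredness of $L$ is $2^{\aleph_0}$.
\end{theo}

Adaricheva and Pouzet \cite[Section 4]{AP} asked whether every order-scattered algebraic convex geometry is topologically scattered. By (1), the answer is negative.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} contains the notation and describes the closed sets. Theorem~\ref{theo:main} is proved in Section~\ref{sec:main}. The proof consists of a minoration of the list (Section~\ref{sec:minor}), which shows that each of the four semilattices is needed, and a majoration (Section~\ref{sec:major}), which shows that no other one is. Theorem~\ref{theo:top} is proved in Section~\ref{sec:top}.

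\subsection{Sierpinskisation and mixing}

The ordering of $\Omega$ is the intersection of the lexicographic ordering of $W$ with an ordering of type $\omega$. In other words, $\Omega$ is a sierpinskisation. The length of such intersections was studied by Delhomm\'e and Pouzet \cite{DP}. They get long chains of initial segments from \emph{mixing} sets, in which each block of one factor meets each block of the other. In the opposite direction, they show that a factor of type $\omega$ adds nothing to the length of a countably infinite ordinal \cite[Corollary 1.2]{DP}.

Both ideas have analogues here, outside the well-ordered setting, although we need no theorem of \cite{DP}. The two orderings of $W$ are mixed, since each word has extensions of every greater length. This is what lets rule \eqref{eq:rule} act on all the extensions of $u0$. The rule, in turn, makes the factor $\omega$ negligible: an infinite closed set is determined, up to a finite set, by a cut of the lexicographic ordering (Lemma~\ref{lem:cut}). This fails for arbitrary initial segments of $\Omega$, and it is the reason why $T$ avoids the three known obstructions.

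Two steps of the majoration adapt arguments that Chakir and Pouzet \cite{CPwf} gave for chains of type $\omega^*$. Lemma~\ref{lem:absorb} is their argument on separating chains, and Lemma~\ref{lem:gap} follows their construction of $\Omega(\omega^*)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semilattices. Notation and basic properties}

A \emph{semilattice} is a join-semilattice with a least element $0$. An \emph{embedding} is a one-to-one map preserving binary joins, and $P$ \emph{contains} $Q$ if $Q$ embeds into $P$. An \emph{ideal} is a non-empty initial segment closed under joins. For an ideal $A$ and an element $p$, we write $A\vee p$ for the ideal generated by $A\cup\{p\}$. It consists of the elements below some $a\vee p$ with $a\in A$. We use the following standard facts.
\begin{itemize}
\item An embedding $f$ of $Q$ into $P$ induces the embedding $I\mapsto\dn f(I)$ of $J(Q)$ into $J(P)$.
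\item A set $Y\subseteq P$ is \emph{independent} if no $y\in Y$ is below the join of a finite subset of $Y\setminus\{y\}$. An infinite independent set yields an embedding of $\fin$.
\item Consider a finitary closure operator for which finite sets have finite closures. The finite closed sets form a semilattice, in which the join is the closure of the union. Taking unions identifies the ideals of this semilattice with the closed sets.
\item If $P$ is countable, then $J(P)$ is compact and metrizable. So it is topologically scattered if and only if it is countable.
\end{itemize}
A closure operator $\cl$ with $\cl(\varnothing)=\varnothing$ defines a \emph{convex geometry} if it has the \emph{anti-exchange property}: for $A$ closed and distinct $x,y\notin A$, one cannot have both $y\in\cl(A\cup\{x\})$ and $x\in\cl(A\cup\{y\})$.

\subsection{Words}

For finite or infinite binary words, $v\pre w$ means that $v$ is a prefix of $w$; we also say that $w$ \emph{extends} $v$. We write $v\lft w$ if $u0\pre v$ and $u1\pre w$ for some $u$. We then say that $v$ is \emph{left of} $w$, and that $w$ is \emph{right of} $v$.

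The \emph{lexicographic ordering} of $W$ is defined by $v\preceq w$ if $v\pre w$ or $v\lft w$. It is linear, and the extensions of a given word form an interval. Observe that
\[
v\leq w\iff |v|\leq|w|\ \text{ and }\ v\preceq w.
\]
Say that $v$ is \emph{earlier} than $w$ if $|v|<|w|$, or if $|v|=|w|$ and $v\lft w$. This is an ordering of type $\omega$, and its intersection with $\preceq$ is the ordering of $\Omega$. The join of two words in $\Omega$ has the greater of their lengths and the greater of their dyadic values.

A \emph{tree} is a subset of $W$ closed under prefixes. A \emph{branch} of a tree is an element of $2^\omega$ all of whose finite prefixes lie in it. Every initial segment of $\Omega$ is a tree. For $\lambda\in2^\omega$, let
\[
D_\lambda:=\{v\in W: v\pre\lambda\ \text{ or }\ v\lft\lambda\}.
\]
This set is closed. It is also an ideal of $\Omega$, generated by the prefixes of $\lambda$. The sets $D_\lambda$ form a chain isomorphic to the lexicographically ordered set $2^\omega$, which is not order-scattered.

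\subsection{Closed sets}\label{sec:closed}

Closed sets are stable under intersections and directed unions, so they define a finitary closure operator $\cl$ on $W$. The words of length at most $n$ form a closed set, so finite sets have finite closures. Thus $T$ is a semilattice with finite principal ideals, and we identify $J(T)$ with the lattice of closed sets.

\begin{lem}\label{lem:onestep}
Let $E$ be an initial segment of $\Omega$. A word $v\notin E$ belongs to $\cl(E)$ if and only if it has a prefix $u0$ such that $E$ contains both $u1$ and an extension of $u0$ longer than $v$.
\end{lem}

\begin{proof}
Let $E'$ be obtained by adding to $E$ the words described. Clearly $E'\subseteq\cl(E)$, so we must show that $E'$ is closed.

Let $v\leq u0x'$, where $u1,u0x\in E$ and $|x'|<|x|$. If $u0\pre v$, then $v\in E'$. Otherwise $v\pre u$ or $v\lft u$, so $v\leq u0x$ and $v\in E$. Hence $E'$ is an initial segment.

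Now let $s1\in E'$ and $z=s0y\in E'$, and let $|y'|<|y|$. There is a prefix $u0$ of $s0$ with $u1\in E$. Indeed, we may take $u=s$ if $s1\in E$, and otherwise the definition of $E'$ provides one. Choose the shortest such prefix.

We claim that $E$ contains an extension of $u0$ of length at least $|z|$. This is clear if $z\in E$. Otherwise $z$ has a prefix $t0$ such that $E$ contains $t1$ and an extension of $t0$ longer than $z$. By the choice of $u$ we have $u0\pre t0$, which proves the claim. Since $s0y'$ extends $u0$ and is shorter than $z$, it belongs to $E'$.
\end{proof}

By K\"onig's lemma, an infinite initial segment $E$ of $\Omega$ has a branch. Its branches form a compact set, so there is a rightmost one, which we denote by $\lambda(E)$. Clearly $D_{\lambda(E)}\subseteq E$, and $\lambda(E)$ is a non-decreasing function of $E$.

\begin{lem}\label{lem:cut}
Let $A$ be an infinite closed set and $\lambda:=\lambda(A)$.
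\begin{enumerate}
\item The set $A\setminus D_\lambda$ is finite. It is empty unless $\lambda$ is eventually equal to $1$.
\item For each $p\in T$, the branch $\lambda(\cl(A\cup p))$ is equal either to $\lambda$ or to $u01^\omega$ for some prefix $u0$ of $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $A\neq D_\lambda$. Then $\lambda$ has a prefix $u0$ with $u1\in A$; take the shortest one. Since $A$ contains arbitrarily long extensions of $u0$, it contains all of them, by \eqref{eq:rule}. So $\lambda=u01^\omega$. By the choice of $u$, every word of $A$ right of $\lambda$ extends $u1$. No branch of $A$ extends $u1$, so there are only finitely many such words.

(2) Let $E:=A\cup p$. By (1), $E\setminus D_\lambda$ is finite. Suppose that $\mu:=\lambda(\cl(E))$ differs from $\lambda$, so that $\lambda\lft\mu$. Take a prefix $v$ of $\mu$ which is right of $\lambda$ and longer than all the words of $E\setminus D_\lambda$. Then $v\notin E$. By Lemma~\ref{lem:onestep}, $v$ has a prefix $u0$ such that $E$ contains $u1$ and an extension $z$ of $u0$ longer than $v$. Because of its length, $z\in D_\lambda$.

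Thus $u0$ has one extension right of $\lambda$ and another one which is not, so $u0\pre\lambda$. By \eqref{eq:rule}, $\cl(E)$ contains all the extensions of $u0$. Its rightmost branch $\mu$ extends $u0$, hence $\mu=u01^\omega$.
\end{proof}

\begin{lem}\label{lem:indep}
The semilattice $T$ has independent subsets of every finite size, whereas $\Omega$ has no independent subset of size $3$.
\end{lem}

\begin{proof}
In $\Omega$, the join of three words is the join of two of them.

For $T$, fix $n$ and let $w_i:=1^{n-i}0^{2i}$ for $0\leq i\leq n$. Fix $i$, and let $E$ be the initial segment generated by the words $w_j$ with $j\neq i$. The word $w_j$ is shorter than $w_i$ if $j<i$, and is left of $w_i$ if $j>i$. So $w_i\notin E$.

Any prefix $u0$ of $w_i$ extends $1^{n-i}0$, so its extensions are right of $w_j$ for all $j>i$. Those which belong to $E$ are therefore below some $w_j$ with $j<i$, and are shorter than $w_i$. By Lemma~\ref{lem:onestep}, $w_i\notin\cl(E)$. Hence the sets $\cl(\{w_i\})$ are independent.
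\end{proof}

\begin{lem}\label{lem:anti}
The operator $\cl$ defines a convex geometry.
\end{lem}

\begin{proof}
The empty set is closed. Suppose that $A$ is closed, that $x,y\notin A$, that $y\in\cl(A\cup\dn x)$ and that $x\in\cl(A\cup\dn y)$, with $x\prec y$.

Since $y\notin A\cup\dn x$, Lemma~\ref{lem:onestep} gives a prefix $u0$ of $y$ such that $A\cup\dn x$ contains $u1$ and an extension $z$ of $u0$ longer than $y$. As $x\prec y\prec u1$, we have $u1\in A$. Then $z\notin A$, because $y\notin A$; so $z\leq x$. It follows that $|x|>|y|$. It also follows that $x$ extends $u0$, since $z\preceq x\prec y$.

Now $x\notin A\cup\dn y$. So $x$ has a prefix $s0$ such that $A\cup\dn y$ contains $s1$ and an extension $z'$ of $s0$ longer than $x$. Because of its length, $z'\in A$. If $u0\pre s0$, then \eqref{eq:rule} applied to $u1$ and $z'$ gives $x\in A$. Otherwise $s0\pre u$, so $y\prec s1$ and $s1\in A$. Then \eqref{eq:rule} applied to $s1$ and $z'$ gives $x\in A$. Both cases are contradictory.
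\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

The lattices of ideals of the four semilattices are not order-scattered. This is clear for $1+\eta$, and for $\fin$, whose lattice of ideals is the power set of $\omega$. Both $J(\Omega)$ and $J(T)$ contain the chain of the sets $D_\lambda$. So if $P$ contains one of the four, then $J(P)$ is not order-scattered. The theorem therefore reduces to Propositions~\ref{prop:minor} and~\ref{prop:major} below.

\subsection{Minoration}\label{sec:minor}

\begin{prop}\label{prop:minor}
None of $1+\eta$, $\fin$, $\Omega$ and $T$ contains another one.
\end{prop}

\begin{proof}
The last three are not chains and have finite principal ideals. This settles all the pairs involving $1+\eta$. By Lemma~\ref{lem:indep}, $\Omega$ contains neither $\fin$ nor $T$. Three assertions remain.

\emph{$\fin$ contains neither $\Omega$ nor $T$.} In $J(\fin)$, every interval of the form $[A,A\vee p]$ is finite, and subsemilattices inherit this property. But in $J(\Omega)$, as in $J(T)$, the join of $D_{0^\omega}$ with the compact element generated by the word $1$ lies above every $D_\lambda$ such that $0\pre\lambda$.

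\emph{$T$ does not contain $\fin$.} By Lemma~\ref{lem:cut}(1), $J(T)$ is the union of the chain of the sets $D_\lambda$ and of a countable set. The power set of $\omega$ has an uncountable antichain, so it does not embed into $J(T)$.

\emph{$T$ does not contain $\Omega$.} In $J(\Omega)$ we have $D_{0^\omega}\vee w=D_{w0^\omega}$, and these ideals form a chain of type $1+\eta$. An embedding of $\Omega$ into $T$ would thus give an infinite closed set $A$ and a chain $\mathcal C$ of type $\eta$ made of sets of the form $\cl(A\cup p)$, with $p\in T$.

The branches $u01^\omega$, for $u0\pre\lambda(A)$, decrease as $u$ gets longer. So, by Lemma~\ref{lem:cut}(2), the non-decreasing map $E\mapsto\lambda(E)$ sends $\mathcal C$ into an order-scattered chain. It is therefore constant, with some value $\mu$, on a non-trivial interval of $\mathcal C$. By Lemma~\ref{lem:cut}(1), each member of this interval is the union of $D_\mu$ and of a finite set. Such sets form a well-founded family, a contradiction.
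\end{proof}

\subsection{Majoration}\label{sec:major}

\begin{prop}\label{prop:major}
Let $P$ be a semilattice such that $J(P)$ is not order-scattered. If $P$ contains none of $1+\eta$, $\fin$ and $\Omega$, then it contains $T$.
\end{prop}

We fix such a semilattice $P$ and a strictly increasing family $(I(s))_{s\in\Q}$ of ideals of $P$. All indices below are rational. Let $\Delta:=\{0.w:w\in W\}$, a chain of type $1+\eta$.

\subsubsection{Reduction to unbounded ideals}

\begin{lem}\label{lem:dense}
Let $s<s'$, and let $A\subseteq I(s)$ be an ideal. Suppose that, whenever $s\leq c<d\leq s'$, there is $p\in I(d)$ with $I(c)\subseteq A\vee p$. Then there are elements $p_\delta\in I(s')$, for $\delta\in\Delta$, such that $A\vee p_\delta$ is a strictly increasing function of $\delta$.
\end{lem}

\begin{proof}
Choose $c_\delta<d_\delta$ in $[s,s']$ so that $d_\delta<c_\varepsilon$ whenever $\delta<\varepsilon$. Then choose $p_\delta\in I(d_\delta)$ with $I(c_\delta)\subseteq A\vee p_\delta$. For $\delta<\varepsilon$ we have $A\vee p_\delta\subseteq I(d_\delta)\subsetneq I(c_\varepsilon)\subseteq A\vee p_\varepsilon$.
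\end{proof}

For $A=\{0\}$, the conclusion of the lemma would give a copy of $1+\eta$ in $P$. Hence there are $c<d$ such that $I(c)$ has no upper bound in $I(d)$. We replace $P$ by $I(d)$, keep only the indices in $[c,d]$, and rename them so that they range over $[0,1]$. We may thus assume that
\begin{equation}\label{eq:unbounded}
\text{no ideal $I(s)$ has an upper bound in $P$.}
\end{equation}

\subsubsection{Two kinds of intervals}

The absence of $\fin$ provides intervals of ideals that one element can collapse. The absence of $\Omega$ provides intervals that no nearby element can collapse.

\begin{lem}\label{lem:absorb}
For all $s<s'$, there are $s\leq a<b\leq s'$ and $k\in I(s')$ such that $I(b)\subseteq I(a)\vee k$.
\end{lem}

\begin{proof}
Suppose not, and take $s'>s_0>s_1>\cdots>s$. We can then choose, by induction on $n$, an element $x_n\in I(s_n)$ outside the ideal $I(s_{n+1})\vee(x_0\vee\dots\vee x_{n-1})$. This ideal contains $x_m$ for every $m\neq n$. So the elements $x_n$ are independent, and $P$ contains $\fin$.
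\end{proof}

\begin{lem}\label{lem:gap}
For all $b\leq s<s'$, there are $s\leq c<d\leq s'$ such that $I(c)\not\subseteq I(b)\vee p$ for every $p\in I(d)$.
\end{lem}

\begin{proof}
Otherwise Lemma~\ref{lem:dense} applies to $A:=I(b)$ and gives elements $p_\delta$. Let $\Delta_n:=\{0.w:|w|=n\}$. Choose $a_0\leq a_1\leq\cdots$ in $A$ such that
\[
p_\delta\leq p_\varepsilon\vee a_n\quad\text{for all $\delta<\varepsilon$ in $\Delta_n$},
\qquad\text{and}\qquad
a_{n+1}\not\leq a_n\vee\bigvee_{\delta\in\Delta_n}p_\delta.
\]
The first condition can be met because $p_\delta\in A\vee p_\varepsilon$, and the second one because of \eqref{eq:unbounded}.

Set $f(w):=p_{0.w}\vee a_{|w|}$. By the first condition, $f:\Omega\to P$ preserves joins. Suppose that $f(v)=f(w)$. Taking the join with $A$ gives $A\vee p_{0.v}=A\vee p_{0.w}$, so $0.v=0.w$. The second condition then gives $|v|=|w|$. Thus $f$ is an embedding of $\Omega$ into $P$, a contradiction.
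\end{proof}

We now alternate these two lemmas along the binary tree. We define intervals $[l_w,r_w]$, for $w\in W$, and elements $k_u\in I(l_{u1})$, for $u\in W$, such that
\begin{gather}
l_u\leq l_{u0}<r_{u0}<l_{u1}<r_{u1}\leq r_u,\label{eq:nested}\\
I(r_{u0})\subseteq I(l_{u0})\vee k_u,\label{eq:absorb}\\
I(l_{u1})\not\subseteq I(r_{u0})\vee p\quad\text{for every $p\in I(r_{u1})$}.\label{eq:gap}
\end{gather}
The empty word gets the interval $[0,1]$. Given $[l_u,r_u]$, pick $l_u<m<m'<r_u$. Lemma~\ref{lem:absorb}, applied to $[l_u,m]$, provides $l_{u0}$, $r_{u0}$ and $k_u\in I(m)$. Lemma~\ref{lem:gap}, applied to $b:=r_{u0}$ and $[m',r_u]$, provides $l_{u1}$ and $r_{u1}$.

By \eqref{eq:nested}, $v\preceq w$ implies $l_v\leq l_w$, and $v\pre w$ implies $l_w<r_v$.

\subsubsection{The embedding of $T$}

\begin{lem}\label{lem:choice}
There are elements $y_w\in I(l_w)$, for $w\in W$, such that:
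\begin{enumerate}
\item[(a)] $y_v\leq y_w$ if $v\leq w$, and $k_u\leq y_w$ if $w=u1$;
\item[(b)] if $w=u0x$ and $|x'|<|x|$, then $y_{u0x'}\leq k_u\vee y_w$;
\item[(c)] $y_w$ is not below the join of the $y_v$ with $v$ earlier than $w$;
\item[(d)] if $u1\pre w$, then $y_w\notin I(r_{u0})\vee p_{u,w}$, where $p_{u,w}$ is the join of the $y_v$ such that $v$ is earlier than $w$ and is not right of $u$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose $y_w$ once $y_v$ has been chosen for all earlier $v$. There are finitely many requirements on $y_w$, and each of them remains true when $y_w$ increases. Since $I(l_w)$ is an ideal, it suffices to meet each requirement separately inside $I(l_w)$.

For (a), the elements $y_v$ and $k_u$ in question belong to $I(l_w)$. For (b), condition \eqref{eq:absorb} gives
\[
y_{u0x'}\in I(r_{u0})\subseteq I(l_{u0})\vee k_u\subseteq I(l_w)\vee k_u.
\]
For (c), use \eqref{eq:unbounded}.

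For (d), a word $v$ which is not right of $u$ either satisfies $v\preceq u$ or extends one of $u0$ and $u1$. In each case $l_v\leq r_{u1}$. Hence $p_{u,w}\in I(r_{u1})$. By \eqref{eq:gap}, some element of $I(l_{u1})\subseteq I(l_w)$ lies outside $I(r_{u0})\vee p_{u,w}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:major}]
For $D\in T$, set $f(D):=\bigvee_{v\in D}y_v$. By (a) and (b), the set $\{w:y_w\leq p\}$ is closed for each $p\in P$. Hence $f(\cl(D\cup D'))=f(D)\vee f(D')$, that is, $f$ preserves joins. To see that $f$ is one-to-one, it suffices to prove that $y_w\not\leq f(D)$ whenever $D\in T$ and $w\notin D$.

Since $D$ is an initial segment, no word of $D$ is above $w$. So each word of $D$ is either earlier than $w$, or longer than $w$ and left of $w$. If all are of the first kind, we conclude by (c).

Otherwise, among the words of $D$ of the second kind, choose $z$ having the longest common prefix $u$ with $w$. Thus $u0\pre z$ and $u1\pre w$. Every word $v\in D$ of the second kind either extends $u0$ or is left of $u$, so $y_v\in I(r_{u0})$.

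Furthermore, no word of $D$ is right of $u$. Indeed, otherwise $u$ has a prefix $s0$ with $s1\in D$. Both $z$ and $w$ extend $s0$, and $w$ is shorter than $z$, so \eqref{eq:rule} gives $w\in D$, which is false. Hence $y_v\leq p_{u,w}$ for every word $v\in D$ of the first kind.

Altogether $f(D)\in I(r_{u0})\vee p_{u,w}$, and (d) shows that $y_w\not\leq f(D)$.
\end{proof}

This completes the proof of Theorem~\ref{theo:main}.

\section{Proof of Theorem~\ref{theo:top}}\label{sec:top}

\subsection{The semilattices $P_\theta$}

Two words are \emph{separated} if neither is a prefix of the other. The \emph{width} of a tree $D$ is the supremum of the sizes of its sets of pairwise separated words. A \emph{fork} of $D$ is a word $u$ such that $u0,u1\in D$. For $\beta\in2^\omega$, let $[\beta]$ be the tree of finite prefixes of $\beta$.

Fix a real $\theta>1$. Say that a tree $D$ \emph{triggers} an integer $n\geq1$ if at least one of the following holds:
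\begin{enumerate}
\item[(A)] $D$ has more than $n^\theta$ pairwise separated words of length greater than $n$;
\item[(B)] $D$ has more than $n$ pairwise separated forks of length at least $n$.
\end{enumerate}
A tree is \emph{$\theta$-closed} if, for each $n$ that it triggers, it contains all the words of length at most $n$. The $\theta$-closed trees define a finitary closure operator $\cl_\theta$ on $W$.

Whether a tree triggers $n$ depends only on its words of length greater than $n$. Consequently, for a tree $D$ and a word $v\notin D$,
\begin{equation}\label{eq:trigger}
v\in\cl_\theta(D)\iff D\text{ triggers some integer }n\geq|v|.
\end{equation}
In particular, finite sets have finite closures. Let $P_\theta$ be the semilattice of finite $\theta$-closed trees. We identify $J(P_\theta)$ with the lattice of all $\theta$-closed trees.

\begin{lem}\label{lem:Ptheta}
Every $\theta$-closed tree other than $W$ is the union of a finite tree and of finitely many trees $[\beta]$. Moreover, assertion (1) of Theorem~\ref{theo:top} holds.
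\end{lem}

\begin{proof}
A tree of infinite width triggers every $n$. So a $\theta$-closed tree $D\neq W$ has finite width, and hence has only finitely many maximal paths, finite or infinite. This gives the first assertion. A subtree of $D$ is determined by its traces on these paths, so $J(P_\theta)$ is well founded.

Each tree $[\beta]$ is $\theta$-closed, as it triggers nothing. So $J(P_\theta)$ is uncountable, and it is not topologically scattered.

Finally, the empty tree is $\theta$-closed. Let $A$ be $\theta$-closed and $x\notin A$. Adding to $A$ the word $x$ and all the shorter words gives a $\theta$-closed tree, because this does not change which integers $n\geq|x|$ are triggered. So every word of $\cl_\theta(A\cup\{x\})$ outside $A\cup\{x\}$ is shorter than $x$. The anti-exchange property follows.
\end{proof}

\subsection{Recovering the exponent}

We use the following form of the Cantor--Bendixson argument. Let $B\subseteq2^\omega$ be uncountable, and let $B^\circ$ be the tree of words that are prefixes of uncountably many members of $B$. Then $B^\circ$ is non-empty, and each of its words extends to a fork of $B^\circ$. Hence, for each $n$, the tree $B^\circ$ has arbitrarily many pairwise separated forks of length at least $n$.

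\begin{prop}\label{prop:exponent}
Let $Q$ be a semilattice with uncountably many ideals. If there are embeddings $\varphi:Q\to P_\theta$ and $\varphi':Q\to P_{\theta'}$, then $\theta=\theta'$.
\end{prop}

\begin{proof}
For $I\in J(Q)$, let $E_I:=\bigcup_{q\in I}\varphi(q)$, and define $E'_I$ likewise from $\varphi'$. The map $I\mapsto E_I$ is an embedding of $J(Q)$ into $J(P_\theta)$, and $q\in I$ if and only if $\varphi(q)\subseteq E_I$.

\emph{Step 1: a uniform family.}
By Lemma~\ref{lem:Ptheta} and the pigeonhole principle, there is an uncountable set $\mathcal K\subseteq J(Q)$ on which
\[
E_I=F\cup[\beta_1(I)]\cup\dots\cup[\beta_k(I)],
\]
where the following hold:
\begin{itemize}
\item the integer $k$ and the finite tree $F$ do not depend on $I$;
\item for some fixed $m$, the tree $F$ is the set of words of $E_I$ of length at most $m$;
\item the prefixes of length $m$ of $\beta_1(I),\dots,\beta_k(I)$ are distinct and do not depend on $I$;
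\item each map $\beta_j$ is constant or one-to-one on $\mathcal K$.
\end{itemize}
Since $I\mapsto E_I$ is one-to-one, some $\beta_j$ is one-to-one, say $\beta_1$. Let $c:=|F|+k$. The union of $N\geq1$ trees $E_I$, with $I\in\mathcal K$, has width at most $cN$. Shrinking $\mathcal K$, we may assume that the trees $E'_I$ have a description of the same kind, with a constant $c'$.

\emph{Step 2: test elements.}
Let $n_0\geq m$ be arbitrary. Take a fork $u$ of $\beta_1(\mathcal K)^\circ$ of length at least $n_0$. Some $I\in\mathcal K$ has $u1\in E_I$, so there is $q\in Q$ with $u1\in\varphi(q)$. On the other hand, $u1\notin E_I$ for the uncountably many $I\in\mathcal K$ such that $u0\pre\beta_1(I)$. Among these, choose an uncountable family $\mathcal L$ on which the finite sets
\[
M:=\varphi(q)\setminus E_I\qquad\text{and}\qquad M':=\varphi'(q)\setminus E'_I
\]
do not depend on $I$. Both are non-empty, because $q\notin I$. Let $n$ and $n'$ be the greatest lengths of words in $M$ and in $M'$. Thus $n>n_0$.

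By \eqref{eq:trigger}, for $I_1,\dots,I_N\in\mathcal L$,
\begin{equation}\label{eq:generate}
q\in I_1\vee\dots\vee I_N\iff E_{I_1}\cup\dots\cup E_{I_N}\text{ triggers some integer}\geq n.
\end{equation}
Let $a$ be the least $N$ such that $q$ belongs to the join of \emph{some} $N$ members of $\mathcal L$. Let $b$ be the least $N$ such that $q$ belongs to the join of \emph{any} $N$ distinct members of $\mathcal L$. These two numbers depend only on $q$ and $\mathcal L$, and not on the embeddings.

\emph{Step 3: estimates.}
We claim that $a$ and $b$ exist and satisfy
\begin{equation}\label{eq:estimates}
n/c<a\leq2n+2,\qquad\text{and, if $n\geq c$,}\qquad n^\theta/c<b\leq n^\theta+1.
\end{equation}

The tree $\beta_1(\mathcal L)^\circ$ has $n+1$ pairwise separated forks of length at least $n$. Each of them is already a fork of the union of two trees $E_I$, with $I\in\mathcal L$. So $a\leq2n+2$, by (B) and \eqref{eq:generate}. A tree that triggers an integer $\geq n$ has width greater than $n$, so $ca>n$.

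Any $\lfloor n^\theta\rfloor+1$ distinct members of $\mathcal L$ give as many distinct branches $\beta_1(I)$. So $b\leq n^\theta+1$, by (A).

For the last inequality, take a sequence $I_1,I_2,\dots$ of distinct members of $\mathcal L$. Passing to a subsequence, we may assume the following for each $j$ such that $\beta_j$ is one-to-one: the branches $\beta_j(I_i)$ converge to some $\gamma_j\in2^\omega$, are distinct from it, and split from it at strictly increasing levels. Each fork of $\bigcup_iE_{I_i}$ then belongs to $F$ or is a prefix of some $\gamma_j$. So this tree has at most $c$ pairwise separated forks. If $n\geq c$, the tree $E_{I_1}\cup\dots\cup E_{I_b}$ can therefore trigger an integer $\geq n$ only through (A). This gives $cb>n^\theta$, and proves the claim.

\emph{Step 4: conclusion.}
The same argument gives \eqref{eq:estimates} with $n',c',\theta'$ in place of $n,c,\theta$, and with the same $a$ and $b$. Let $n_0$ tend to infinity; the constants $c$ and $c'$ remain fixed. Then $n$ and $a$ tend to infinity, and so does $n'$, since $a\leq2n'+2$. By \eqref{eq:estimates}, the quotient $\log b/\log a$ tends both to $\theta$ and to $\theta'$. Hence $\theta=\theta'$.
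\end{proof}

A semilattice that embeds into some $P_\theta$ is countable. So Proposition~\ref{prop:exponent} gives assertion (2) of Theorem~\ref{theo:top}.

\subsection{The size of a list}

Let $\mathbb B$ be a list of semilattices such that $J(P)$ is topologically scattered exactly when $P$ contains no member of $\mathbb B$. Each member $Q$ of $\mathbb B$ contains itself, so $J(Q)$ is not topologically scattered. By (1), each $P_\theta$ contains a member of $\mathbb B$. By (2), these members are distinct for distinct values of $\theta$. Hence $|\mathbb B|\geq2^{\aleph_0}$.

Conversely, there are at most $2^{\aleph_0}$ countable semilattices with uncountably many ideals, up to isomorphism. We check that they form a suitable list.

If $P$ contains such a semilattice $Q$, then taking inverse images maps $J(P)$ continuously onto $J(Q)$; here we may assume that the embedding preserves $0$. A continuous Hausdorff image of a compact scattered space is scattered \cite{PS}. So $J(P)$ is not topologically scattered.

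Now suppose that $J(P)$ has a non-empty subset $Z$ without isolated points. Starting from $Z$ at the empty word, choose inductively elements $p_w\in P$ such that both sets
\[
Z_{w0}:=\{I\in Z_w:p_w\notin I\}\qquad\text{and}\qquad Z_{w1}:=\{I\in Z_w:p_w\in I\}
\]
are non-empty. This is possible because each $Z_w$ is a non-empty relatively open subset of $Z$. By compactness, for each $\beta\in2^\omega$ there is an ideal lying in the closures of all the sets $Z_w$ with $w\pre\beta$. These ideals have pairwise distinct traces on the countable semilattice generated by the elements $p_w$. That semilattice therefore belongs to the list. This completes the proof of Theorem~\ref{theo:top}.

\end{document}
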